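\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\point}{\vspace{2mm}\par\noindent\refstepcounter{subsection}\thesubsection. }
\newcommand{\tpoint}[1]{\point{\bf #1. ---} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Murphy's Law for nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Severi variety of nodal plane curves is smooth. We show that in every higher dimension the corresponding space is as singular as possible: for each $n\geq 3$, every singularity type of finite type over $\Z[1/2]$ appears on a Severi variety of nodal hypersurfaces in $\proj^n$. We also show that every variety over $\Q$ is stably birational to a component of a Severi variety of nodal surfaces in $\proj^3$.
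\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\point Two pointed schemes have the same {\em singularity type} if they are joined by a chain of smooth morphisms of pointed schemes, in either direction. A moduli space satisfies {\em Murphy's Law}, in the sense of Vakil \cite{v}, if it displays every singularity type of finite type over $\Z$. Vakil lists two classical spaces among the well-behaved ones: the space of surfaces in $\proj^3$, and the Severi variety of nodal plane curves. He shows that the second becomes arbitrarily singular once cusps are allowed. Here we allow only nodes, and raise the dimension instead. All schemes are over $\Z[1/2]$.

\epoint{Definition}\label{d:severi}
A {\em node} of a hypersurface is a singular point with nondegenerate Hessian. Let $U$ be the open subscheme of degree $d$ hypersurfaces in $\proj^n$ having no singularities other than nodes. The relative singular scheme $\Sigma\to U$, cut out by the equation and its partial derivatives, is finite and unramified. The {\em Severi variety} $V_{n,d}$ is its flattening stratification. Thus $V_{n,d}$ is a disjoint union of locally closed subschemes of $U$, one for each number of nodes, and it parametrizes the families in which no node is smoothed.

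Our main results are the following.

\tpoint{Theorem (Murphy's Law for nodal hypersurfaces)}\label{t:main}
{\em For every singularity type of finite type over $\Z[1/2]$ there is an integer $d_0$ such that this type appears on $V_{n,d}$ for all $n\geq 3$ and all even $d\geq d_0$.}

\tpoint{Theorem}\label{t:global}
{\em Let $\kappa$ be $\Q$, or $\F_p$ with $p$ odd. Every integral variety over $\kappa$ is stably birational to an irreducible component of $V_{3,d}\otimes\kappa$, for all sufficiently large even $d$.}

\epoint{Consequences and limits}\label{s:consequences}
The bound $n\geq3$ is sharp, by Severi's theorem that $V_{2,d}$ is smooth. Already for complex surfaces in $\proj^3$, arbitrarily many components of the Severi variety can pass through one point, with arbitrary dimension gaps and nonreduced structure. Taking the type of $\Spec\Z/p^a$, with $p$ odd, gives a nodal surface in $\proj^3$ over $\overline{\F}_p$ that lifts with all its nodes modulo $p^a$, but not modulo $p^{a+1}$ and not to characteristic $0$.

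Since $d_0$ does not depend on $n$, we may also take $n=d-1$ or $n\geq d$. For a complex nodal hypersurface $D\subset\proj^n$ with $n\geq4$, the Euler sequence gives $H^1(T_{\proj^n}|_D)=0$. By this and the Morse lemma, $V_{n,d}$ is smooth over the space of locally trivial deformations of $D$. So every singularity type defined over $\Q$ occurs on the locally trivial deformation space of a nodal Calabi--Yau hypersurface, and on that of a nodal Fano hypersurface. Compare the question in \cite[\S1]{bgl}, and see \S\ref{s:sextic}.

We prove nothing in characteristic $2$. Nor do we settle Vakil's question about the Hilbert scheme of curves in $\proj^3$.

\epoint{Key features in the argument}
A {\em trope} of a surface $F=0$ is a plane on which $F$ restricts to a square. A general trope carries enough nodes that it survives every deformation preserving the nodes. If four tropes pass through a node, they therefore stay concurrent. This is how we impose incidence conditions.

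The difficulty is to have many tropes at once without creating worse singularities or unwanted equations. Three tropes through a line are not allowed, and six through a node must satisfy Brianchon's condition. So we first replace a plane configuration by a configuration of lines in space that meet only in pairs. We then ask that the square roots of $F$ on any two tropes be {\em opposite} along their common line. This sign creates the nodes we need. The module of such square roots has explicit generators, which survive every deformation of the configuration. Finally, adding squares of general forms carries the construction to higher dimensions.

\epoint{Algebro-geometric history}
Severi treated nodal plane curves in \cite{sv}. Wahl \cite{w} found obstructed curves with nodes and cusps, and Vakil \cite[M5b]{v} proved Murphy's Law for such curves away from characteristics $2$ and $3$. His starting point, and ours, is Mn\"ev's theorem \cite{m} in the scheme-theoretic form of Lee and Vakil \cite{lv}.

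For surfaces, B.~Segre \cite{sg} saw that nodes can impose dependent conditions; see also Burns and Wahl \cite{bw}. Dimca \cite{d} and Kloosterman \cite{k} proved that $V_{3,d}$ is smooth over $\C$ for $d\leq7$. Kloosterman also found singular points for $d\geq9$. He studied surfaces with a single trope, and Lemma~\ref{l:trope} is essentially his tangent space computation. Contact of surfaces and the resulting even sets of nodes are classical; see \cite{c1}. Catanese \cite[Introduction, questions (4) and (5)]{c2} asks what the irreducible components of $V_{n,d}$ are, and when it is smooth. Our theorems show that, in large degree, both the components and the singularities are unrestricted.

\section{Structure of the construction}

\bpoint{Strategy}\label{s:strategy}
An {\em incidence scheme} $X$, in the sense of \cite{lv}, parametrizes distinct marked points $p_i$ and lines $l_j$ in $\proj^2$ with prescribed incidences and non-incidences. The first four points are the standard frame, and each line contains at least three marked points. (There is one further combinatorial condition, which we do not need.) We use two results from \cite{lv}.
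\begin{itemize}
\item Every singularity type of finite type over $\Z$ appears on an incidence scheme \cite[Thm.~1.3]{lv}.
\item If $Y$ is affine of finite type over $\Z[1/2]$, then any given closed point of $Y$ lies in the image of an incidence scheme that is an open subscheme of some $Y\times\mathbb{A}^s$ \cite[\S2.1]{lv}.
\end{itemize}
We will construct a scheme $\cA$ of hyperplane arrangements having the singularities of $X$, and morphisms
$$\cA\longleftarrow\cW\longrightarrow V_{n,d}$$
that are smooth at a suitable point. We work with forms instead of hypersurfaces. This replaces $V_{n,d}$ by a $\mathbb{G}_m$-torsor over it, which affects neither theorem.

\bpoint{Notation}\label{s:notation}
Fix an algebraically closed field $K$ of characteristic not $2$. A {\em test ring} is an Artin local ring $A$ with residue field $K$, and a {\em small extension} is a quotient $A\to A/J$ with $\mathfrak m_AJ=0$. Smoothness at a $K$-point can be checked on small extensions of test rings. Let $S$ be the polynomial ring in $z_0,\dots,z_n$ over the ring at hand. The word ``general'' refers to choices over $K$.

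Let $F\in S_d$ be nodal over $K$, and let $F_A$ be a lift to a test ring. Dehomogenize near a node $p$. As the Hessian is invertible, the partial derivatives of $F_A$ cut out a section $p_A$ through $p$. Let $t_p(F_A)\in\mathfrak m_A$ be the value of $F_A$ on this section. The singular scheme of $F_A$ is $\coprod_p\Spec A/(t_p(F_A))$, so
$$F_A\in V_{n,d}(A)\iff t_p(F_A)=0\ \text{ for every node }p.$$
For a small extension and $\Phi\in J\otimes_K S_d$, Taylor's formula gives
\begin{equation}\label{e:crit}
t_p(F_A+\Phi)=t_p(F_A)+\Phi(p).
\end{equation}

\bpoint{The schemes $\cA$ and $\cW$}
Let $\Gamma$ be a finite bipartite graph. Attach two indices, called {\em partners}, to each vertex. Let $I$ be the set of all indices, and put $m=|I|$. The four indices attached to the ends of an edge form a {\em quadruple}. Two distinct quadruples are either disjoint or meet in a pair of partners.

Let $\cA=\cA_{\Gamma,n}$ be the scheme of tuples $\ell=(\ell_i)_{i\in I}$ of linear forms such that
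\begin{itemize}
\item any three of the forms are linearly independent, as are any four that do not form a quadruple;
\item the $4\times4$ minors of each quadruple vanish.
\end{itemize}
Write $H_i$ for the hyperplane $\ell_i=0$, and $\lambda_v$ for the pencil spanned by the two forms at the vertex $v$. The pencils are lines in the space of hyperplanes, and two of them meet exactly when their vertices are adjacent. For $B\subset I$ put $\hl_B=\prod_{h\notin B}\ell_h$. In particular $\hl_\emptyset$ is the product of all the forms.

The {\em module of square roots} is the graded module
$$M=\Bigl\{(c_i)\in\bigoplus_{i\in I} S/\ell_i\ :\ c_i+c_j=0\text{ in }S/(\ell_i,\ell_j)\text{ for all }i\neq j\Bigr\}.$$
Fix $k\geq m$, and put $d=2k$. Let $\cW$ be the scheme of tuples $(\ell,c,w,F)$ with $\ell\in\cA$, $c\in M_k$, $w\in S_k^{\,n-3}$ and $F\in S_{d}$, such that
\begin{equation}\label{e:W}
F\equiv c_i^2+w\cdot w\pmod{\ell_i}\qquad\text{for all }i\in I.
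\end{equation}
Here $w\cdot w$ is the sum of the squares of the entries of $w$, which is zero if $n=3$. A $K$-point of $\cW$ is {\em good} if
\begin{enumerate}
\item[(G1)] $F$ is nodal;
\item[(G2)] each node lies on $\{\ell_i=c_i=w=0\}$ for some $i$;
\item[(G3)] the $\ell_i$ and the entries of $w$ have no common zero in $\proj^n$.
\end{enumerate}

\bpoint{Reduction to four problems}\label{s:four}
Say that $\ell\in\cA(K)$ has {\em rank four} if its forms span a four-dimensional space. We then call that space $E$, and put $T=\operatorname{Sym}E\subset S$. Theorem~\ref{t:main}, with $d_0=2m$, follows from \S\ref{s:strategy} and the four statements below. In the last three, $\Gamma$ is arbitrary and $\ell$ has rank four.

\smallskip
{\em Encoding problem.} For each incidence scheme $X$ there is a graph $\Gamma$ with the following property. For all $n\geq3$ and $x\in X(K)$, some point of rank four on $\cA_{\Gamma,n}$ has the singularity type of $(X,x)$.

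{\em Lifting problem.} The morphism $\cW\to\cA$ is smooth at every point over $\ell$.

{\em Existence problem.} There is a good point over $\ell$.

{\em Persistence problem.} Near a good point over $\ell$, the map $(\ell,c,w,F)\mapsto F$ factors through $V_{n,d}$, and the resulting morphism to $V_{n,d}$ is smooth.

\section{The building blocks}

\tpoint{Lemma (gluing)}\label{l:glue}
{\em Let $\ell\in\cA(A)$, with $A$ a test ring. If forms $f_i\in(S/\ell_i)_e$ agree in $S/(\ell_i,\ell_j)$ for all $i\neq j$, then they are the restrictions of a form in $S_e$. This form is unique modulo $\hl_\emptyset$. The same holds for any subset of the indices.}

\begin{proof}
Induct on the number of indices. After subtracting a lift of $f_1$, we may assume $f_1=0$. Then $f_j=\ell_1f_j'$ for $j\neq1$. Since $\ell_1$ is a nonzerodivisor modulo any two of the other forms, the $f'_j$ agree pairwise. By induction they come from a form $f'$, and $\ell_1f'$ is the required form. Uniqueness follows because each $\ell_i$ is a nonzerodivisor modulo each other $\ell_j$.
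\end{proof}

\tpoint{Lemma (generators)}\label{l:gen}
{\em Let $\ell\in\cA(K)$ have rank four. Then $M$ is generated by the following elements, in which the entries not mentioned are zero.
\begin{enumerate}
\item[(i)] For $i\neq j$, the element with $c_i=-c_j=\hl_{\{i,j\}}$.
\item[(ii)] For a quadruple $Q$ split into two pairs $\{i,j\}$ and $\{i',j'\}$, the element with
$$c_i=c_j=-c_{i'}=-c_{j'}=u\,\hl_Q,$$
where $u$ spans $\langle\ell_i,\ell_j\rangle\cap\langle\ell_{i'},\ell_{j'}\rangle$.
\end{enumerate}}

\begin{proof}
These elements visibly lie in $M$. Since $S$ is free over $T$, we have $M=M_T\otimes_TS$, where $M_T$ is the same module formed over $T$. So we may assume $n=3$.

We prove the statement for every subset of $I$ with at least two elements, by induction on its size, which we again call $m$. The case $m=2$ is Lemma~\ref{l:glue} applied to $(c_1,-c_2)$.

Let $m\geq3$, and let $c\in M_e$. It suffices to make $c_1$ vanish by subtracting a combination of the generators. For then $c=\ell_1c'$, with $c'$ in the module of the arrangement without $H_1$, and $\ell_1$ times a generator of that module is one of our generators.

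The other planes cut $m-1$ distinct lines on $H_1$. No four of these lines are concurrent, and their triple points correspond to the quadruples containing $1$. At a point of three planes $H_1,H_j,H_h$ we have $c_1=-c_j=c_h=-c_1$. So $c_1$ vanishes wherever two of the lines meet.

Suppose $e\leq m-4$. Each line, except possibly the one cut by the partner of $1$, contains at most one triple point. It therefore contains at least $m-3$ zeros of $c_1$. Thus $c_1$ vanishes on at least $m-2$ lines, and $c_1=0$.

Suppose $e\geq m-3$. Let $p$ be the triple point belonging to a quadruple $Q$. The three forms $u$ attached to $Q$ span the linear forms on $H_1$ vanishing at $p$. The form $\hl_Q$ is nonzero at $p$, and vanishes doubly at every other triple point. After subtracting multiples of generators (ii), which have degree $m-3$, we may therefore assume that $c_1$ vanishes doubly at every triple point.

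Now $c_1$ has order at least $r-1$ at each point lying on $r$ of the lines. Any such form lies in the ideal generated by the products of all the lines but one. Indeed, its restriction to the last line is divisible by the product of the other lines. Subtract a multiple of that product, divide by the equation of the last line, and induct on the number of lines. These products are the first entries of generators (i), so we are done.
\end{proof}

\tpoint{Lemma (one trope)}\label{l:trope}
{\em Let $F=fG+\gamma\cdot\gamma$ be nodal over $K$, where $f\in S_1$, $G\in S_{d-1}$ and $\gamma\in S_k^{\,n-2}$. Then $N=\{f=G=\gamma=0\}$ is a finite reduced complete intersection, consisting of nodes. Moreover:
\begin{enumerate}
\item[(a)] Let $F_A=f_AG_A+\gamma_A\cdot\gamma_A$ lift this decomposition to a test ring. Then for all $p\in N$ we have $t_p(F_A)=0$, and $p_A$ lies on $f_A=0$.
\item[(b)] Let $A\to A/J$ be a small extension, and let $F_A$ be a lift of $F$ with $t_p(F_A)=0$ for all $p\in N$. Then any decomposition of $F_A$ modulo $J$ lifting the given one lifts to a decomposition of $F_A$.
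\end{enumerate}}

\begin{proof}
Each point of $N$ is singular on $F=0$, hence is a node. Nondegeneracy of the Hessian forces the differentials of the $n$ forms $f,G,\gamma$ to be independent there. This proves the first assertion, and shows that these forms generate the homogeneous ideal of $N$.

In (a), the scheme $\{f_A=G_A=\gamma_A=0\}$ is therefore \'etale over $A$. Both $F_A$ and its derivatives vanish on it, so it is the union of the sections $p_A$ for $p\in N$.

In (b), lift $f,G,\gamma$ arbitrarily from $A/J$ to $A$, obtaining a form $F'$. By (a) and \eqref{e:crit}, the difference $F_A-F'\in J\otimes S_d$ vanishes on $N$. So it equals $f\,\delta G+G\,\delta f+2\gamma\cdot\delta\gamma$ for some forms $\delta f,\delta G,\delta\gamma$ with coefficients in $J$. Add these to the chosen lifts.
\end{proof}

\section{Putting the pieces together}

\bpoint{Encoding}\label{s:encoding}
Let $X$ be an incidence scheme. The graph $\Gamma$ has vertices $P_i$ (one for each marked point) and $P_\infty$ on one side. On the other side it has vertices $L_j$ (one for each marked line), $L'$ and $L''$. Join $P_i$ to $L_j$ when $p_i\in l_j$. Join $P_\infty$ to every vertex on the other side, and do the same with $L'$ and $L''$.

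Move the plane configuration by a projective transformation, so that $p_i=(x_i,y_i)$ and $l_j$ is the line $y=\mu_jx+\beta_j$. Choose also a scalar $s_j$ for each line. We require the elements
$$x_i-x_{i'},\quad y_i-y_{i'},\quad \mu_j,\quad s_j,\quad s_j-s_{j'},\quad s_j\mu_j-s_{j'}\mu_{j'}\qquad(i\neq i',\ j\neq j')$$
to be invertible. These data form an open subscheme $\widetilde X$ of the product of $X$, $PGL_3$ and a torus, and $\widetilde X$ surjects onto $X$.

Given a point of $\widetilde X$ and independent linear forms $a,b,a',b'\in S_1$, define
\begin{gather*}
\lambda_{L'}=\langle a,b\rangle,\qquad\lambda_{L''}=\langle a',b'\rangle,\qquad\lambda_{P_\infty}=\langle a,a'\rangle,\\
\lambda_{P_i}=\langle x_ia+b,\ y_ia'+b'\rangle,\qquad
\lambda_{L_j}=\langle a+s_j\mu_ja',\ b+s_j(\beta_ja'+b')\rangle.
\end{gather*}
The determinant of the four generators of $\lambda_{P_i}$ and $\lambda_{L_j}$ is
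\begin{equation}\label{e:det}
\pm s_j(y_i-\mu_jx_i-\beta_j).
\end{equation}
Together with our invertibility conditions, this shows that two pencils meet exactly when their vertices are adjacent.

General bases of the pencils define a point of $\cA$, of rank four. To see this, use Rado's theorem \cite{r}: a family of subspaces has linearly independent representatives if any $r$ of them span at least $r$ dimensions. Any three indices involve two distinct pencils. Any four indices not forming a quadruple involve two disjoint pencils, because $\Gamma$ has no triangles. So the theorem applies to each set of forms that must be independent.

Let $\mathcal B$ be the scheme parametrizing a point of $\widetilde X$, forms $a,b,a',b'$, and bases of the pencils defining a point of $\cA$. We have shown that $\mathcal B\to X$ is smooth and surjective. It remains to show that $\mathcal B\to\cA$ is smooth.

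Let $\ell\in\cA(A)$, and suppose that a point of $\mathcal B$ over it is given modulo $J$. Adjacent pencils meet in a direct summand of rank one, since their $4\times4$ minors vanish and some $3\times3$ minor is a unit. Lift $a$ and $a'$ to generators of $\lambda_{L'}\cap\lambda_{P_\infty}$ and $\lambda_{L''}\cap\lambda_{P_\infty}$. Lift $b$ and $b'$ to elements of $\lambda_{L'}$ and $\lambda_{L''}$.

Each $\lambda_{P_i}$ is spanned by its intersections with $\lambda_{L'}$ and $\lambda_{L''}$. So it has the displayed form for unique $x_i,y_i\in A$. Each $\lambda_{L_j}$ is spanned by its intersections with $\lambda_{P_\infty}$ and with some $\lambda_{P_i}$, so it lies in $\lambda_{L'}\oplus\lambda_{L''}$. It is the graph of an isomorphism $\lambda_{L'}\to\lambda_{L''}$ carrying $a$ to a multiple of $a'$. So it too has the displayed form, for unique $s_j,\mu_j,\beta_j\in A$. By \eqref{e:det}, the prescribed incidences hold over $A$. The remaining conditions are open, and the first four points determine the projective transformation. This gives the required point of $\mathcal B(A)$. \qed

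\bpoint{Lifting}\label{s:lifting}
Let $\ell_A\in\cA(A)$ lift $\ell$. The formulas of Lemma~\ref{l:gen} make sense over $A$, because the intersection defining $u$ is a direct summand of rank one. So $M_k(\ell_A)\to M_k(\ell)$ is surjective.

The module $M_k(\ell_A)$ is the kernel of a map of finite free $A$-modules. When such a kernel surjects onto the kernel of the reduced map, the map has constant rank. Thus $M_k(\ell_A)$ is free, and its formation commutes with base change.

Given a point of $\cW(A/J)$ over $\ell_A$, we can therefore lift $c$. Lift $w$ arbitrarily. The forms $c_i^2+w\cdot w$ agree pairwise, so Lemma~\ref{l:glue} provides a form over $A$ satisfying \eqref{e:W}. Modulo $J$ it differs from the given $F$ by a multiple of $\hl_\emptyset$. Lifting that multiple corrects it. \qed

\bpoint{Existence}\label{s:existence}
We use Bertini's theorem in the following form, which holds in every characteristic by a dimension count. If an affine space of sections surjects onto the $1$-jets at each point of a smooth variety, then its general member has smooth zero scheme.

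\smallskip
{\em First case: $n=3$.} Condition (G3) is automatic. We claim that a general $c\in M_k$ has two properties:
\begin{enumerate}
\item[(1)] the curve $c_i=0$ in $H_i$ is smooth away from the other planes;
\item[(2)] $c_i$ has only simple zeros on each line $H_i\cap H_j$.
\end{enumerate}
Since $k\geq m$, the multiples of the generators (i) give (1) by Bertini. They also give (2) at the points lying on no third plane. At each of the finitely many other points of the line, some generator has a simple zero. If three planes pass through the point, take generator (i) for $\{i,j\}$. If four do, take a generator (ii) that puts $i$ and $j$ in different pairs. This proves the claim.

Choose $F_1$ restricting to $c_i^2$ on each $H_i$. Put $F=F_1+g\,\hl_\emptyset$, with $g\in S_{d-m}$ general. By Bertini, the surface $F=0$ is smooth away from the planes. A point of the surface on $H_i$ is a zero of $c_i$, so (G2) will hold. We examine such a point $p$ according to the number of planes through it.

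{\em One plane.} Write $F=\ell_iG+\tilde c_i^{\,2}$, with $\tilde c_i$ a lift of $c_i$. The point $p$ is singular only if $G(p)=0$. Varying $g$ adds $g\,\hl_{\{i\}}$ to $G$. So $G$ has simple zeros on the smooth curve in (1). At such a zero, $\ell_i,G,\tilde c_i$ are local coordinates, and $p$ is a node.

{\em Two planes.} Choose $\tilde c$ restricting to $c_i$ on $H_i$ and to $-c_j$ on $H_j$. Then $F=\tilde c^{\,2}+\ell_i\ell_jG$. By (2) there are finitely many points $p$ of this kind, and $\ell_i,\ell_j,\tilde c$ are local coordinates at each. As $g$ is general, $G(p)\neq0$. So $p$ is a node.

{\em Three or four planes.} Take three of them, and use their equations $\ell_1,\ell_2,\ell_3$ as local coordinates. The forms $c_1,c_2,c_3$ vanish at $p$. The sign conditions show that their linear parts are
$$\alpha_2\ell_2-\alpha_3\ell_3,\qquad\alpha_3\ell_3-\alpha_1\ell_1,\qquad\alpha_1\ell_1-\alpha_2\ell_2$$
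for some scalars $\alpha_1,\alpha_2,\alpha_3$, which are nonzero by (2). So $F$ vanishes doubly at $p$. Its quadratic part is determined by its restrictions to the three planes, and equals
$$\sum_i\alpha_i^2\ell_i^2-2\sum_{i<j}\alpha_i\alpha_j\ell_i\ell_j.$$
This form has determinant $-4(\alpha_1\alpha_2\alpha_3)^2\neq0$. So $p$ is a node.

\smallskip
{\em Second case: $n\geq4$.} Apply the first case over $T$, obtaining $c$ and a nodal form $F_0\in T_d$. In $\proj^n$, the singular locus of $F_0=0$ consists of the vertex $\{E=0\}\cong\proj^{n-4}$ and finitely many linear spaces of dimension $n-3$, one for each node. Put $F=F_0+w\cdot w$, with $w$ general.

At a fixed point where $w\neq0$, the equations $F=0$ and $dF=dF_0+2w\cdot dw=0$ cut out codimension $n+1$ in the space of $1$-jets of $w$. So, for general $w$, every singular point of $F=0$ lies on $w=0$, and hence is a singular point of $F_0=0$.

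The threefold $w=0$ misses the vertex, which is (G3). It meets each of the linear spaces transversally. At an intersection point, three coordinates from $\proj^3$ and the entries of $w$ form a system of local coordinates. Hence the point is a node of $F$, and (G1) and (G2) hold. \qed

\bpoint{Persistence}\label{s:persistence}
Let $(\ell,c,w,F)$ be good. For each $i$, lift $c_i$ to $\tilde c_i\in S_k$, and write
$$F=\ell_iG_i+\gamma_i\cdot\gamma_i,\qquad\gamma_i=(\tilde c_i,w).$$
Let $N_i=\{\ell_i=G_i=\gamma_i=0\}$. Where $\ell_i=\gamma_i=0$ we have $dF=G_i\,d\ell_i$. So by (G2), every node lies in some $N_i$.

A deformation of our point of $\cW$ induces deformations of all these decompositions. By Lemma~\ref{l:trope}(a), it preserves every node. Hence a neighborhood of the point maps to $V_{n,d}$.

For smoothness, let $A\to A/J$ be a small extension. Suppose we are given a deformation of our point over $A/J$, and a lift $F_A\in V_{n,d}(A)$ of its last entry. By Lemma~\ref{l:trope}(b), each decomposition lifts:
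\begin{equation}\label{e:dec}
F_A=\ell_{i,A}G_{i,A}+\gamma_{i,A}\cdot\gamma_{i,A}.
\end{equation}
These lifts were chosen separately for each $i$. We must make them compatible.

\smallskip
{\em Step 1: the forms $\ell_{i,A}$ define a point $\ell_A\in\cA(A)$.} Let $Q$ be a quadruple, and let $\Lambda\cong\proj^{n-3}$ be the intersection of its four hyperplanes over $K$.

For $i\in Q$, the form $c_i$ vanishes on $\Lambda$, by the sign conditions. So the restriction of $F-w\cdot w$ to each of the four hyperplanes vanishes doubly along $\Lambda$. Then the differential of $F-w\cdot w$ vanishes along $\Lambda$, and so does each $G_i$ with $i\in Q$. Thus the scheme $\Lambda\cap\{w=0\}$ is contained in $N_i$ for all four $i$. It is therefore a finite reduced complete intersection in $\Lambda$, of forms of degree $k\geq2$. So it spans $\Lambda$. (For $n=3$ it is the point $\Lambda$.)

Choose $n-2$ of its points spanning $\Lambda$. Their sections $p_A$ depend only on $F_A$, and they span a direct summand of rank $n-2$ in $A^{n+1}$. By Lemma~\ref{l:trope}(a), all four forms $\ell_{i,A}$ vanish on this summand. They therefore lie in a free summand of rank three, and their $4\times4$ minors vanish. The other conditions defining $\cA$ are open.

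\smallskip
{\em Step 2: reduction to a linear problem.} By \S\ref{s:lifting}, the given point of $\cW(A/J)$ lifts to some $(\ell_A,c',w',F')\in\cW(A)$. Put $\Phi=F_A-F'\in J\otimes S_d$. Comparing \eqref{e:W} with \eqref{e:dec}, we see that $\Phi\in J\otimes(\ell_i,\tilde c_i,w)$ for every $i$.

It suffices to find $\delta c\in J\otimes M_k$ and $\delta w\in J\otimes S_k^{\,n-3}$ with
\begin{equation}\label{e:lin}
\Phi\equiv2c_i\,\delta c_i+2w\cdot\delta w\pmod{\ell_i}\qquad\text{for all }i.
\end{equation}
For then $(\ell_A,\,c'+\delta c,\,w'+\delta w,\,F_A)$ is the required lift. After choosing a basis of $J$, we may treat this as a problem over $K$.

\smallskip
{\em Step 3: solution of the linear problem.} Let $R=S/(w)$. By (G3), a basis of $E$ and the entries of $w$ form a regular sequence of length $n+1$. So $R$ is Cohen--Macaulay, and is finite and free over $T$.

Write $\Phi=2c_ia_i$ in $R/\ell_i$, with $a_i$ of degree $k$. Since $c_j=-c_i$ in $R/(\ell_i,\ell_j)$, we have $c_i(a_i+a_j)=0$ in that ring. At a common zero of $\ell_i,\ell_j,c_i,w$, the form $F$ vanishes doubly on both $H_i$ and $H_j$, so the point is singular on $F=0$. There are only finitely many such points. Hence $c_i$ is a nonzerodivisor in the two-dimensional Cohen--Macaulay ring $R/(\ell_i,\ell_j)$, and $a_i+a_j=0$ there.

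By flatness, $(a_i)$ is an element of $M_T\otimes_TR$. So it lifts to an element $\delta c$ of degree $k$ in $M_T\otimes_TS=M$. The products $2c_i\,\delta c_i$ agree pairwise, and by Lemma~\ref{l:glue} they come from a form $\Phi'\in S_d$. The image of $\Phi-\Phi'$ in $R$ lies in $\bigcap_i\ell_iR$, which equals $\hl_\emptyset R$, again by flatness. Therefore
$$\Phi=\Phi'+2w\cdot\delta w+g\,\hl_\emptyset$$
for some $\delta w$ and $g$. This is \eqref{e:lin}. \qed

\smallskip
This solves the four problems of \S\ref{s:four}, and proves Theorem~\ref{t:main}.

\bpoint{Components: proof of Theorem~\ref{t:global}}
Let $Z$ be an integral variety over $\kappa$. Apply \S\ref{s:strategy} to an integral affine model of $Z$. We obtain an incidence scheme whose fiber $X$ over $\kappa$ is integral and stably birational to $Z$. From now on we work over $\kappa$, with $n=3$.

Let $\mathcal S$ be the space of configurations of pencils constructed in \S\ref{s:encoding}. The argument there shows that $\mathcal S$ is open in the scheme of all configurations of pencils with incidence graph $\Gamma$. Over the generic point of $\mathcal S$, the choices of $a,b,a',b'$ form a rational variety, and they determine the point of $\widetilde X$. So $\mathcal S$ is stably birational to $X$.

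We next remove the symmetry of $\Gamma$. Attach a path to each vertex, all the paths having different positive lengths, and call the result $\Gamma'$. The old vertices are exactly those of valence at least three in $\Gamma'$, so $\Gamma'$ has no nontrivial automorphism. Extend each configuration by successively choosing, along each path, a general pencil meeting the previous one. The resulting space $\mathcal S'$ is integral and stably birational to $\mathcal S$.

Form $\cA$ and $\cW$ for $\Gamma'$, with $k>m$, and let $\cW'$ be the open part of $\cW$ lying over $\mathcal S'$. It is nonempty, by Rado's theorem as before. By \S\ref{s:lifting}, it is an affine bundle over a vector bundle over an integral open subscheme of $\cA$. So it is integral. By \S\ref{s:existence} and \S\ref{s:persistence}, a dense open subset of $\cW'$ is smooth over $V_{3,d}$. Its image is therefore dense in an irreducible component $V_Z$.

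A general $F$ in this family has no tropes other than the $H_i$. Indeed, on any other plane $H$, the restrictions of the forms $F_1+g\,\hl_\emptyset$ fill an affine space of dimension $\binom{2k-m+2}{2}$. The squares on $H$ form a variety of dimension $\binom{k+2}{2}$. The difference exceeds $3$, the dimension of the family of planes.

So $F$ determines the set of planes, and hence the quadruples. The quadruples determine the pairs of partners, and with them the graph $\Gamma'$. Since $\Gamma'$ has no automorphisms, $F$ determines the point of $\mathcal S'$. It also determines each $c_i$ up to sign. By property (2) in \S\ref{s:existence}, the sign conditions leave only one overall sign.

It follows that $V_Z$ is birational to the variety parametrizing
\begin{itemize}
\item a point of $\mathcal S'$,
\item an unordered pair of planes in each pencil,
\item an element $c\in M_k$, up to sign, and
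\item a form $F$ restricting to the $c_i^2$.
\end{itemize}
For the map from this variety to $V_Z$ is generically injective, and it is separable because $\cW'\to V_Z$ is generically smooth. Over the function field of the preceding choices, the last three choices range over a product of projective planes, a vector space modulo $\pm1$, and an affine space. Each of these is rational. So $V_Z$ is stably birational to $Z$. \qed

\bpoint{A small Calabi--Yau example}\label{s:sextic}
The Calabi--Yau statement in \S\ref{s:consequences} appears to be incompatible with \cite[Thm.~1.3]{i}, which asserts that locally trivial deformations of Calabi--Yau conifolds are unobstructed. We therefore record an example that can be checked independently of the rest of this paper.

In $\proj^5_\C$ take $F=z_0g_0+z_1g_1+z_2^2g$, where $g_0,g_1$ are general quintics and $g$ is a general quartic. Its singular points are $25$ nodes, forming the complete intersection $N=\{g_0=g_1=0\}$ in the plane $z_0=z_1=z_2=0$. For a quintic $h$ and a sextic $\Phi$,
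$$t_p(F+\epsilon z_2h+\epsilon^2\Phi)\equiv\epsilon^2\Bigl(\Phi-\frac{h^2}{4g}\Bigr)(p)\pmod{\epsilon^3}.$$
So each $z_2h$ is a first-order locally trivial deformation. If all of them extended to second order, then every $h^2/g$ would agree on $N$ with a sextic. The squares of quintics span the forms of degree $10$, and these restrict to a space of dimension $25$ on $N$. But sextics restrict to a space of dimension only $22$. Hence this nodal Calabi--Yau fourfold has obstructed locally trivial deformations.

\end{document}
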